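\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\Hu}{\mathrm{Hu}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Br}{\mathrm{Br}}

\title{\bf Exact degrees of multigraded Hurwitz forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Pratt, Sodomaco and Sturmfels bounded the degree of a multigraded Hurwitz form, with equality for polynodal varieties. We determine this degree for every irreducible variety and every dimension vector. Their bound is the degree of a branch form, which we factor into Hurwitz forms of projections and Chow forms of divisors, with explicit exponents. The principal Hurwitz locus is empty or has codimension one or two, and we decide which case occurs. The factorization extends to reduced flat limits. This identifies the extraneous factors of the discriminants in Landau analysis.
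\end{abstract}

\section{Introduction}

We start from the running example of Pratt, Sodomaco and Sturmfels \cite{PSS}:
\begin{equation}\label{eq:system}
a_{j1}xy+a_{j2}z+a_{j3}w+a_{j4}\,=\,b_{j1}zw+b_{j2}x+b_{j3}y+b_{j4}\,=\,0\qquad (j=1,2).
\end{equation}
The four solutions are the points in which a product of two lines meets the toric fourfold $X\subset\bP^3\times\bP^3$ parametrized by $([xy:z:w:1],[zw:x:y:1])$. The discriminant $\Hu_X$ of \eqref{eq:system} has degree $(6,6)$ in the $2\times 2$ minors $[ij]$ of the matrix $a$ and $\langle ij\rangle$ of the matrix $b$. The Riemann--Hurwitz formula predicts $(8,8)$. The polynomial that has the predicted degree is
\begin{equation}\label{eq:running}
\Br_X\,=\,[12]\,[13]\,\langle 12\rangle\,\langle 13\rangle\cdot\Hu_X .
\end{equation}
For instance, as $\langle 12\rangle$ tends to zero, two solutions go to infinity and collide on a divisor $D\subset X$. The second projection contracts $D$ to a line with Chow form $\langle 12\rangle$, and $D$ has multiplicity two in the preimage of that line. We shall find such a factorization for every variety.

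Let $X$ be irreducible of codimension $|\alpha|$ in $\bP^{n_1}\times\cdots\times\bP^{n_\ell}$. Its multigraded Hurwitz form detects products $L_1\times\cdots\times L_\ell$ of linear spaces of dimensions $\alpha_1,\ldots,\alpha_\ell$ that are tangent to $X$, where the tangency does not come from a projection of $X$. The main result of \cite{PSS}, Theorem~3.4, assumes $\delta_\alpha\ge2$ and $n_i\ge\max(2,1+\alpha_i)$. It bounds the degree $u$ of this form by
\begin{equation}\label{eq:bound}
u_i\,\le\,2(g_{\alpha+e_i}+\delta_\alpha-1).
\end{equation}
Here $\delta_\alpha$ is a coefficient of the multidegree and $g_{\alpha+e_i}$ is the genus of a curve section. Equality is obtained when $X$ is \emph{polynodal}: each generic curve section projects, in each subproduct, onto a curve with at most nodes.

We replace \eqref{eq:bound} by an identity that needs none of these hypotheses. There are exactly two sources of deficit. One is a finite set of divisors like $D$ above. The other consists of the projections of $X$ that already meet the corresponding linear spaces in finitely many points.

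Several special cases are known. For $\ell=1$ the Hurwitz form is due to Sturmfels \cite{Stu}, and the correction term is that in Pl\"ucker's class formula. For toric varieties one gets the mixed discriminants of \cite{CCDDS}, where the degree is found in dimension two. Esterov \cite{Est} studied their defectivity and the collisions of roots at infinity, and Pokidkin \cite{Pok} determined their codimensions and degrees. Neuhaus, Portakal, Sodomaco and Tung \cite{NPST} proved equality in \eqref{eq:bound} for strictly balanced games, by verifying polynodality. For arbitrary $X$, Do\u{g}an, Erg\"ur and Tsigaridas \cite{DET} gave a hypersurface criterion for a larger locus, defined without the condition on projections. Our extraneous factors include the multigraded Chow forms of Osserman and Trager~\cite{OT}.

The article is structured as follows. Section~\ref{sec2} describes the ramification divisor of the incidence correspondence. It also separates the principal Hurwitz locus from the full locus defined in \cite{PSS}, which is reducible already for \eqref{eq:system}. Section~\ref{sec3} contains our main result, Theorem~\ref{thm:main}, with the factorization and the degree formula. The full locus is treated in Corollary~\ref{cor:full}. In Section~\ref{sec4} we find the codimension of the principal locus (Theorem~\ref{thm:codim}) and characterize equality in \eqref{eq:bound}.

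The remaining sections give applications. Section~\ref{sec5} treats toric varieties and generic complete intersections. In Section~\ref{sec6} we allow $X$ to be reducible. Theorem~\ref{thm:limit} factors the limit of the branch form in any degeneration of normal varieties to a reduced scheme. This yields a precise form, and a proof, of the conjecture on extraneous factors in \cite[Section 6]{PSS}.

\section{Foundations and Examples}\label{sec2}

We work over $\bC$. Let $\bP=\bP^{n_1}\times\cdots\times\bP^{n_\ell}$, and fix $\alpha$ with $0\le\alpha_i\le n_i$. A point of $\bG=\bG_\alpha=\prod_i\bG(\alpha_i,n_i)$ is a product $L=L_1\times\cdots\times L_\ell\subset\bP$. Set $k_i=n_i-\alpha_i$ and $d=\sum_i k_i$. We identify a divisor on $\bG$ with its equation in Pl\"ucker coordinates, up to a scalar. Its degree is a vector in $\bZ^\ell$, whose $i$th entry is taken to be $0$ if $k_i=0$.

For $S\subseteq[\ell]$ we write $k(S)=\sum_{i\in S}k_i$, and a subscript $S$ denotes the projection $\pi_S$ to the factors in $S$. Objects attached to a subvariety of $\bP_S$ always refer to the vector $\alpha_S$.

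We often use Kleiman's theorem \cite{Kle}. Given a morphism from an irreducible variety $V$ to a homogeneous space, the preimage of a generic translate of a subvariety $Z$ is empty or has pure codimension $\operatorname{codim}Z$. It is smooth if $V$ and $Z$ are smooth.

Let $Y$ be an irreducible variety with a finite morphism to $\bP$, for instance a subvariety. If $\dim Y=\dim\bP-|\beta|$, then $\delta_\beta(Y)$ is the number of points of $Y$ over a generic $L\in\bG_\beta$. We set $\delta_\beta(Y)=0$ unless $0\le\beta_i\le n_i$ for all $i$. Let $Y^\circ$ be the dense open set of smooth points $p$ such that, for each $S$, the point $p_S$ is smooth on $Y_S$ and $Y\to Y_S$ is a submersion at $p$. Consider
\[
W_Y=\{(p,L)\in Y\times\bG: p_i\in L_i\text{ for all }i\}\qquad\text{and}\qquad\rho:W_Y\to\bG .
\]
A linear space $L_i$ through $p_i$ is given by its conormal space $\Lambda_i\subset T^*_{p_i}\bP^{n_i}$, which is an arbitrary subspace of dimension $k_i$. So $W_Y$ is a bundle of products of Grassmannians over $Y$, of dimension $\dim\bG+\dim Y-d$. At a smooth point $p$ of $Y$ we have the restriction map
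\[
\theta:\Lambda_1\oplus\cdots\oplus\Lambda_\ell\to T_p^*Y,\qquad\text{with kernel }N=N_Y(p,L).
\]
Thus $L$ is transverse to $Y$ at $p$ if and only if $N=0$. The \emph{support} of $\lambda\in N$ is $\{i:\lambda_i\ne0\}$.

Throughout, $X\subseteq\bP$ is irreducible of dimension $d$, and $\delta=\delta(X)=\delta_\alpha(X)$. Call $(p,L)\in W_X$ \emph{critical} if $p$ is a smooth point of $X$ at which $L$ is not transverse, while for all $S\subsetneq[\ell]$ the point $p_S$ is a smooth point of $X_S$ at which $L_S$ is transverse. Let $\widehat\Phi_X$ be the closure of the set of critical pairs, and let $\Phi_X$ be the closure of those with $p\in X^\circ$. We call $\widehat\cH_X=\rho(\widehat\Phi_X)$ the \emph{full Hurwitz locus} and $\cH_X=\rho(\Phi_X)$ the \emph{principal Hurwitz locus}. The \emph{Hurwitz form} $\Hu_X$ is the equation of $\cH_X$ if this is a hypersurface, and $\Hu_X=1$ otherwise.

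\begin{remark}
The definition in \cite[Section 2]{PSS}, read literally, is that of $\widehat\cH_X$. The irreducibility proof in \cite{PSS} works over a dense open subset of $X$, and the polynomial displayed there for \eqref{eq:system} defines $\cH_X$. The two loci can differ (Example~\ref{ex:full}). We determine both.
\end{remark}

Writing hats for affine cones, we have $\Lambda_i=\hat L_i^\perp\otimes\hat p_i\subset\hat L_i^\perp\otimes\hat L_i=T^*_{L_i}\bG(\alpha_i,n_i)$. Hence $N$ is also a subspace of $T_L^*\bG$. The next lemma is a form of biduality \cite{GKZ}.

\begin{lemma}\label{lem:conormal}
The space $N$ is the annihilator of the image of $d\rho$. Suppose that $Y\subseteq\bP$, that $V\subseteq W_Y$ is irreducible, and that $\rho(V)$ is a hypersurface. If the generic pair in $V$ lies over a smooth point of $Y$ and admits $\lambda\in N$ with support $[\ell]$, then $V\to\rho(V)$ is birational.
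\end{lemma}

\begin{proof}
A pair $(v,\varphi)\in T_pY\oplus T_L\bG$ is tangent to $W_Y$ exactly when $v$ and $\varphi$ induce the same linear form on $\bigoplus\Lambda_i$. Thus the cokernel of $d\rho$ is the cokernel of the transpose of $\theta$. This proves the first claim. On a dense open subset of $V$, the map to $\rho(V)$ is a submersion onto smooth points. There $\lambda$ spans the conormal line of $\rho(V)$ at $L$, and the rank one tensor $\lambda_i$ determines $p_i$. So $\rho$ is injective on that open set.
\end{proof}

For $S\ne\emptyset$, let $\Gamma_S(Y)$ be the set of triples $(p,L,[\lambda])$ where $(p,L)\in W_Y$, $p\in Y^\circ$, and $\lambda\in N$ has support $S$. The following count is a variant of one used by Pokidkin \cite[Section 2]{Pok}.

\begin{lemma}\label{lem:count}
If $\Gamma_S(Y)$ is nonempty, then it is irreducible of dimension
\[
\dim W_Y-1-(\dim Y_S-k(S)).
\]
It then dominates the bundle over $Y^\circ$ of projectivized conormal spaces of $Y_S$.
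\end{lemma}

\begin{proof}
That bundle has fibers of dimension $\sum_{i\in S}n_i-\dim Y_S-1$. The pairs $(p,[\lambda])$ with support $S$ form an open subset of it. Over such a pair, the condition $\lambda_i\in\Lambda_i$ for $i\in S$ defines a sub-Grassmannian of codimension $n_i-k_i$. It defines the empty set if $k_i=0$.
\end{proof}

If $\dim Y=d-1$, then the \emph{Chow form} $\Ch_Y$ is the equation of the cycle $\rho_*[W_Y]$. It equals $1$ if $\rho(W_Y)$ is not a hypersurface. The next statement should be compared with \cite[Theorem~1.2]{OT}.

\begin{lemma}\label{lem:chow}
Let $Y$ have any dimension, and suppose that $\rho(W_Y)$ is a hypersurface. Let $S$ index the factors of $\bG$ on which its equation depends. Then $\dim Y_S=k(S)-1$, and the irreducible equation of $\rho(W_Y)$ is $\Ch_{Y_S}$. For generic $(p,L)\in W_Y$, the space $N$ is spanned by a vector $\lambda$ with support $S$, and $(p,[\lambda])$ is a generic point of the bundle in Lemma~\ref{lem:count}.
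\end{lemma}

\begin{proof}
By Lemma~\ref{lem:conormal} and generic smoothness, $N$ is the conormal line of $\rho(W_Y)$, so it has support $S$. Hence $\Gamma_S(Y)\to W_Y$ is birational, and Lemma~\ref{lem:count} gives both $\dim Y_S$ and the genericity of $(p,[\lambda])$. The hypersurface $\rho(W_Y)$ lies in the proper irreducible subvariety $\rho(W_{Y_S})\times\bG_{S^c}$, so the two agree. Lemma~\ref{lem:conormal}, applied to $Y_S$, shows that $\Ch_{Y_S}$ is reduced.
\end{proof}

We call a smooth point $p\in Y$ \emph{$\alpha$-regular} if $d_p\pi_S$ has rank at least $k(S)$ on $T_pY$ for every $S$. By Rado's theorem on independent transversals \cite{Rado}, this holds if and only if a generic $L$ through $p$ is transverse to $Y$ at $p$. In particular, with $r(S)=\dim X_S$, we have $\delta>0$ if and only if $r(S)\ge k(S)$ for all $S$; see also \cite{CCLMZ}. If $\delta=0$, then some $L_S$ with $S\ne[\ell]$ is never transverse to $X_S$, so $\widehat\cH_X=\cH_X=\emptyset$.

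Assume now that $\delta>0$. A set $S$ is \emph{tight} if $r(S)=k(S)$. In that case $\delta(X_S)>0$, with the convention $\delta(X_\emptyset)=1$. For $p\in X^\circ$, let $U_S\subseteq T_p^*X$ be the image of $T^*_{p_S}\bP_S$. Then $U_S=\sum_{i\in S}U_{\{i\}}$ has dimension $r(S)$. So $r$ is submodular, and unions of tight sets are tight. The following tight set governs our results:
\[
M\,=\,\text{the union of all tight sets }S\subsetneq[\ell].
\]

\begin{example}\label{ex:two}
The toric fourfold of the Introduction has $k=(2,2)$ and maps onto both factors $\bP^3$, so $M=\emptyset$. Next, let $X\subset\bP^5\times\bP^5$ be defined by a smooth quadric in each factor and a nondegenerate bilinear form. For $\alpha=(1,2)$ we have $k=(4,3)$. Both projections have dimension four, so $M=\{1\}$.
\end{example}

Let $\bar X$ be the normalization of $X$. The map $\rho:W_{\bar X}\to\bG$ is generically finite of degree $\delta$. Let $R$ be its ramification divisor, a Weil divisor on the normal variety $W_{\bar X}$. By the identification of cokernels in the proof of Lemma~\ref{lem:conormal}, it is the divisor of $\det\theta$ over the smooth locus of $\bar X$. We write $R_S$ for the closure of the image of $\Gamma_S(X)$. Subvarieties of $W_X$ and $W_{\bar X}$ that agree over $X^\circ$ and dominate $X$ are identified.

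\begin{proposition}\label{prop:components}
Each component of $R$ has one of two forms:
\begin{enumerate}
\item[\rm(a)] $W_D$, where $D\subset\bar X$ is a prime divisor whose generic point is not $\alpha$-regular;
\item[\rm(b)] $R_S$, for a unique nonempty tight set $S$. Such a component has multiplicity one.
\end{enumerate}
We have $\Phi_X=R_{[\ell]}$ if $R_{[\ell]}$ is a divisor, and $\Phi_X=\emptyset$ otherwise. In both cases $\rho_*[\Phi_X]$ has the equation $\Hu_X$. If $M=[\ell]$ then $\Phi_X=\emptyset$.
\end{proposition}

\begin{proof}
A component that does not dominate $X$ has the form (a). Let $V$ be a component that dominates $X$. All triples $(p,L,[\lambda])$ with $p\in X^\circ$ and $0\ne\lambda\in N$ lie in the sets $\Gamma_S(X)$. By Lemma~\ref{lem:count}, these have dimension at most $\dim V$, with equality only for tight $S$. So $N$ is a line at the generic point of $V$, its support $S$ is tight, and $V=R_S$. On a generic fiber of $W_X\to X$, the nonzero form $\det\theta$ is linear in the Pl\"ucker coordinates of each $\Lambda_i$. It has no multiple factor, so $V$ has multiplicity one.

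The critical pairs over $X^\circ$ are those where $N\ne0$ and all nonzero vectors in $N$ have support $[\ell]$. They form an open subset of $R$ that lies in $R_{[\ell]}$. By the first paragraph, this subset is nonempty exactly when $R_{[\ell]}$ is a divisor. The claim on $\rho_*[\Phi_X]$ follows from Lemma~\ref{lem:conormal}.

Finally, if $S$ is tight and $L_S$ is transverse to $X_S$, then the image of $\theta$ contains $U_S$. At a critical pair over $X^\circ$ it therefore contains $U_M$. If $M=[\ell]$, this makes $\theta$ bijective, which is impossible.
\end{proof}

\section{Degree Formula}\label{sec3}

We keep the assumption $\delta>0$. The \emph{branch form} $\Br_X$ is the equation of the divisor $\rho_*R$. Our formula has two ingredients.

The first is the genus. If $k_i\ge1$, let $C_i=X\cap L'$ for generic $L'\in\bG_{\alpha+e_i}$, and let $\bar C_i$ be its normalization. We set $g_{\alpha+e_i}=1-\chi(\cO_{\bar C_i})$. This is the geometric genus when $C_i$ is irreducible. Otherwise it can be negative, as in the examples of \cite[Sections 5 and 6]{PSS}.

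The second is a multiplicity attached to each prime divisor $D\subset\bar X$. Put
\[
S_D=\{i:\delta_{\alpha+e_i}(D)>0\}\qquad\text{and}\qquad Z_D=\pi_{S_D}(D).
\]
If $S_D\ne\emptyset$, let $m_D$ be \emph{the multiplicity of $D$ in the scheme-theoretic preimage of $Z_D$}. In other words, $m_D$ is the smallest order of vanishing along $D$ of a polynomial in the ideal of $Z_D$. If $S_D=\emptyset$, let $m_D=1$. We shall see that $m_D=1$ whenever the generic point of $D$ is $\alpha$-regular, hence for all but finitely many $D$. Define
\begin{equation}\label{eq:h}
h_i(X)\,=\,2(g_{\alpha+e_i}+\delta-1)\,-\,\sum_D(m_D-1)\,\delta_{\alpha+e_i}(D).
\end{equation}
We set $h_i(X)=0$ if $k_i=0$. The same definition applies to $X_S$ for tight $S$, and we set $h_i(X_S)=0$ for $i\notin S$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X\subseteq\bP$ be any irreducible variety with $\delta=\delta_\alpha(X)>0$. The branch form has degree $2(g_{\alpha+e_i}+\delta-1)$ in each factor with $k_i\ge1$, and it equals
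\begin{equation}\label{eq:factor}
\Br_X\,=\prod_{\emptyset\ne S\ \mathrm{tight}}\bigl(\Hu_{X_S}\bigr)^{\delta/\delta(X_S)}\,\cdot\,\prod_{D\subset\bar X}\bigl(\Ch_D\bigr)^{m_D-1}.
\end{equation}
Each $\Hu_{X_S}$ is irreducible or $1$, and each $\Ch_D\ne1$ is a power of the irreducible form $\Ch_{Z_D}$. The degree $u$ of the Hurwitz form $\Hu_X$ is given by
\begin{equation}\label{eq:degree}
u_i\,=\,h_i(X)\,-\,\frac{\delta}{\delta(X_M)}\,h_i(X_M)\qquad\text{for all }i\in[\ell].
\end{equation}
In particular, $u_i=h_i(X)$ for all $i\notin M$.
\end{theorem}

Since $\Hu_X=1$ when $\delta=0$, this covers every $X$ and every $\alpha$. The two varieties of Example~\ref{ex:two} illustrate the two correction terms.

\begin{example}[Toric $4$-fold]\label{ex:toric}
Here $\delta=4$, and both genera are $1$ by \cite[Example 3.1]{PSS}. All points of the chart $\bC^4\subset X$ are $\alpha$-regular, so only divisors at infinity matter. On $C_2$, the functions $xy,z,w$ are affine-linear in a parameter $t$, and a generic linear combination of $x$ and $y$ is quadratic in $t$. So $\bar C_2$ has two points outside $\bC^4$, both over $t=\infty$. There $(x,y,z,w)$ has the orders $(-2,1,-1,-1)$ and $(1,-2,-1,-1)$.

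Let $D$ be the toric divisor given by the first vector. Its image under $[zw:x:y:1]$ is the line $\{[*:*:0:0]\}$, and $S_D=\{2\}$. The local equations $y/zw$ and $1/zw$ of this line have orders $3$ and $2$ along $D$. Thus $m_D=2$ and $\Ch_D=\langle12\rangle$. Symmetry gives the other three factors in \eqref{eq:running}. We conclude that $u=(8,8)-(2,2)=(6,6)$.
\end{example}

\begin{example}[Two quadrics]\label{ex:quadrics}
Take the second variety in Example~\ref{ex:two}. Here $\delta=4$, $g_{(2,2)}=1$ and $g_{(1,3)}=-1$, so $\Br_X$ has degree $(8,4)$. The fibers of both projections are quadric threefolds with at most one singular point. Hence $X\setminus X^\circ$ contains no divisor. The quadric $X_M\subset\bP^5$ has $\delta(X_M)=2$ and $h(X_M)=(2,0)$. Therefore $u=(8,4)-2\cdot(2,0)=(4,4)$.
\end{example}

The proof of Theorem~\ref{thm:main} rests on two lemmas. Suppose $k_i\ge1$. The hyperplanes in $L'_i$ form a projective space $\Pi\subset\bG$. A generic line $\mathfrak l\subset\Pi$ is called a \emph{generic pencil in direction~$i$}. The $i$th degree of a divisor on $\bG$ is its degree on $\mathfrak l$.

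\begin{lemma}\label{lem:pencil}
The pencil defines a finite map $f:\bar C_i\to\mathfrak l$ of degree $\delta$. The restriction of $\Br_X$ to $\mathfrak l$ is the branch divisor of $f$, of degree $2(g_{\alpha+e_i}+\delta-1)$. The restriction of $\Ch_D$ is $f_*(D\cap\bar C_i)$, of degree $\delta_{\alpha+e_i}(D)$.
\end{lemma}

\begin{proof}
The singular locus of $\bar X$ has dimension at most $d-2$. By Kleiman's theorem, the preimage of $L'$ in $\bar X$ avoids that locus, and it is a smooth curve all of whose components meet $X^\circ$. So it equals $\bar C_i$. It misses the base locus of the pencil, which has codimension $d+1$ in $\bP$. Hence $\rho^{-1}(\mathfrak l)$ is the graph of a morphism $f:\bar C_i\to\mathfrak l$.

Outside a subset of codimension two in $\bG$, the map $\rho$ is finite with smooth source. The line $\mathfrak l$ avoids this subset and is transverse to $\rho$. So $R$ restricts to the ramification divisor of $f$, and push-forward commutes with restriction to $\mathfrak l$. The degree of the branch divisor is given by the Riemann--Hurwitz formula.
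\end{proof}

Thus $\Ch_D=1$ if $S_D=\emptyset$. Otherwise Lemma~\ref{lem:chow} applies to $Y=D$ with $S=S_D$. It shows that $\Ch_D$ is a power of the irreducible form $\Ch_{Z_D}$. It also gives $\dim Z_D=k(S_D)-1<r(S_D)$, so $m_D$ is finite.

\begin{lemma}\label{lem:mult}
If $S_D\ne\emptyset$, then $W_D$ has multiplicity $m_D-1$ in $R$.
\end{lemma}

\begin{proof}
Write $S=S_D$, $Z=Z_D$, $m=m_D$ and $s=k(S)$. Let $(p,L)\in W_D$ be generic. Choose analytic coordinates on $\bar X$ at $p$ with $D=\{t=0\}$, and coordinates $(z,w)$ on $\bP_S$ at $p_S$ with $Z=\{w=0\}$. Here $z$ has $s-1$ entries. The vector $w$ pulls back to $t^m\phi$, where $\phi$ is holomorphic and $\phi(p)\ne0$. By Lemma~\ref{lem:chow}, the space $N_D(p,L)$ is spanned by a conormal vector $\lambda=\eta_0\cdot dw$ of $Z$ that is generic for the given $p$. Therefore $\eta_0\cdot\phi(p)\ne0$.

Fix affine charts on the factors of $\bP$. Let $\omega_1,\ldots,\omega_d$ be the differentials of affine-linear equations for $L$, the first $s$ of which define $L_S$. Moving $L$ by translations gives a local section of $W_{\bar X}\to\bar X$ through $(p,L)$. The desired multiplicity is therefore the order along $D$ of the pullback of $\omega_1\wedge\cdots\wedge\omega_d$.

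The $s\times(s-1)$ matrix of $dz$-coefficients of $\omega_1,\ldots,\omega_s$ has rank $s-1$ at $p_S$. After an invertible row operation with holomorphic coefficients, we may assume $\omega_1=\eta\cdot dw$ with $\eta(p_S)=\eta_0$. This form pulls back to
\[
m\,t^{m-1}(\eta\cdot\phi)\,dt\,+\,t^m\,\eta\cdot d\phi .
\]
Since $\lambda$ spans $N_D(p,L)$, the forms $\omega_2,\ldots,\omega_d$ restrict to a basis of $T_p^*D$. So the wedge product vanishes to order exactly $m-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The degree of $\Br_X$ is given by Lemma~\ref{lem:pencil}. We push forward the components listed in Proposition~\ref{prop:components}. By Lemma~\ref{lem:mult}, those of the form $W_D$ give the second product in \eqref{eq:factor}.

Let $S\ne\emptyset$ be tight. The map $\rho$ factors through $\psi:W_X\to W_{X_S}\times\bG_{S^c}$, which is therefore generically finite of degree $\delta/\delta(X_S)$. Note that $\psi$ is a base change of
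\[
\psi':\{(p,L_{S^c})\in X\times\bG_{S^c}:p_{S^c}\in L_{S^c}\}\,\to\,X_S\times\bG_{S^c}.
\]
Choose a dense open set $\Omega\subset X_S^\circ\times\bG_{S^c}$ over which $\psi'$ is finite and \'etale, and whose preimage lies over $X^\circ$. The sets $\Gamma_S(X)$ and $\Gamma_S(X_S)\times\bG_{S^c}$ dominate $\Omega$ if they are nonempty. Indeed, they dominate $X$ and $X_S$ respectively, and a vector with support $S$ imposes no condition on $L_{S^c}$. Over $\Omega$, the image of $\Gamma_S(X)$ in $W_X$ is the full preimage under $\psi$ of the image of $\Gamma_S(X_S)\times\bG_{S^c}$. We now apply Proposition~\ref{prop:components} to $X_S$. It shows that $R_S$ is a divisor if and only if $\Phi_{X_S}\ne\emptyset$, and in that case
\[
\psi_*[R_S]\,=\,\frac{\delta}{\delta(X_S)}\,[\Phi_{X_S}\times\bG_{S^c}].
\]
Pushing forward to $\bG$ gives the factor indexed by $S$. This proves \eqref{eq:factor}. Since $\Phi_{X_S}$ is empty or irreducible, $\Hu_{X_S}$ is $1$ or irreducible.

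Taking degrees in \eqref{eq:factor}, we obtain
\begin{equation}\label{eq:sum}
h(X)\,=\sum_{\emptyset\ne S\ \mathrm{tight}}\frac{\delta}{\delta(X_S)}\,\deg\Hu_{X_S}.
\end{equation}
If $M\ne[\ell]$, then the tight sets of $X_M$ are exactly the tight sets of $X$ other than $[\ell]$. Multiplying \eqref{eq:sum} for $X_M$ by $\delta/\delta(X_M)$ and subtracting yields \eqref{eq:degree}. If $M=[\ell]$, both sides of \eqref{eq:degree} vanish, by Proposition~\ref{prop:components}.
\end{proof}

We next describe the full Hurwitz locus. Let $\mathcal D$ be the finite set of prime divisors $D\subset X$ whose generic point $p$ is smooth on $X$ but not $\alpha$-regular, while $p_S$ is $\alpha_S$-regular on $X_S$ for all $S\subsetneq[\ell]$.

\begin{corollary}\label{cor:full}
We have $\widehat\Phi_X=\Phi_X\cup\bigcup_{D\in\mathcal D}W_D$. The codimension one part of $\widehat\cH_X$ has the reduced equation $\Hu_X\cdot\prod\Ch_Z$. The product is over the distinct pairs $(S,Z)=(S_D,Z_D)$ with $D\in\mathcal D$ and $S_D\ne\emptyset$. Its $i$th degree is $u_i+\sum\delta_{\alpha_S+e_i}(Z)$, summed over the pairs with $i\in S$.
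\end{corollary}

\begin{proof}
The critical pairs form an open subset of $R$. So $\widehat\Phi_X$ is the union of those components of $R$ whose generic point is critical. By Proposition~\ref{prop:components} and Rado's theorem, these are the listed ones. The factors are irreducible or $1$. The nonconstant ones are distinct: a generic conormal vector of $\{\Ch_Z=0\}$ determines $S$ and a generic point of $Z$, while one of $\cH_X$ determines a generic point of $X$.
\end{proof}

\begin{example}[Toric $4$-fold]\label{ex:full}
Let $D$ be as in Example~\ref{ex:toric}. The ratios of coordinates $xy/z$, $z/w$, $x/zw$ and $1/z$ form a basis of the character lattice, and their orders along $D$ are $0,0,0,1$. So $X$ has a chart $(\bC^*)^3\times\bC$ at the generic point of $D$, and it is smooth there. Both projections of $X$ are $\bP^3$, hence $D\in\mathcal D$. All five factors of \eqref{eq:running} therefore define components of $\widehat\cH_X$. The irreducibility statement in \cite[Theorem 3.4]{PSS} must be read as referring to $\cH_X$.
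\end{example}

\section{Codimension and Equality}\label{sec4}

For $\ell=1$, the Hurwitz locus is a hypersurface whenever $\delta\ge2$ \cite{Stu}. In general, the relevant degree is that of a fiber. The following trichotomy is due to Pokidkin \cite{Pok} for toric varieties. In this section we assume $X\ne\bP$.

\begin{theorem}\label{thm:codim}
The locus $\cH_X$ is empty if and only if $\delta=0$, or some $k_j$ is zero, or $M=[\ell]$. In all other cases, let $F\subset\bP_{M^c}$ be an irreducible component of a generic fiber of $X\to X_M$. Then $\cH_X$ is irreducible, of codimension one if $\delta(F)\ge2$, and of codimension two if $\delta(F)=1$.
\end{theorem}

The components $F$ are conjugate under monodromy, so $\delta(F)$ does not depend on the choice. If $M=\emptyset$ then $F=X$.

\begin{example}[Tangent lines]
Fix a smooth conic $Q$, let $X=\{(p,q)\in Q\times\bP^2:q\in T_pQ\}$, and take $\alpha=(1,1)$. Then $\delta=2$ and $M=\{1\}$, and $F$ is a line. Indeed, $\cH_X$ is the surface in the fourfold $\bG$ formed by the pairs $(L_1,T_pQ)$ with $p\in L_1\cap Q$. For $X=Q\times Q$ we have $\delta=4$, but $M=\{1,2\}$ and $\cH_X$ is empty.
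\end{example}

Observe that $\alpha_j\ge1$ for all $j\notin M$. Otherwise $k_j=n_j$ and $\{j\}$ is tight. This forces $\ell=1$ and $X=\bP$.

\begin{lemma}\label{lem:curve}
Suppose that $\delta>0$, $M=\emptyset$ and $k_i\ge1$. Then $C_i$ is irreducible, and $\pi_i$ maps it birationally onto a curve of degree $\delta$.
\end{lemma}

\begin{proof}
Put $\bG'=\bG_{\alpha+e_i}$ and $k'=k-e_i$. Let $\Theta_S$ be the set of triples $(p,q,L')\in X^\circ\times X^\circ\times\bG'$ with $p,q\in L'$ and $\{j:p_j=q_j\}=S$. The pairs $(p,q)$ vary in dimension at most $2d-r(S)$, and each imposes $2(d-1)-k'(S)$ conditions on $L'$. Hence
\[
\dim\Theta_S\,\le\,\dim\bG'+2-\bigl(r(S)-k'(S)\bigr).
\]
Since $M=\emptyset$, we have $r(S)-k'(S)\ge1$ for all $S\ne\emptyset$. The set $\Theta_\emptyset$ is irreducible, being a bundle of products of Grassmannians over an open subset of $X\times X$. So $\bigcup_S\Theta_S$ has only one component of dimension $\dim\bG'+2$. If $C_i$ were reducible, there would be at least two, given by pairs on the same component of $C_i$ and by pairs on different components.

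If $i\in S\ne[\ell]$, then $r(S)-k'(S)\ge2$. So only finitely many pairs of distinct points of $C_i\cap X^\circ$ have the same image in $\bP^{n_i}$. Thus $\pi_i$ is birational on $C_i$, and a generic hyperplane meets the image in $\delta$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim}]
The cases $\delta=0$ and $M=[\ell]$ were settled in Section~\ref{sec2}. If some $k_j$ is zero, then $\Gamma_{[\ell]}(X)=\emptyset$. Assume that none of these holds. Over $X^\circ$ we have $\det\theta=\det\theta_M\cdot\det\theta'$, for the induced maps
\[
\theta_M:\bigoplus_{j\in M}\Lambda_j\to U_M\qquad\text{and}\qquad\theta':\bigoplus_{j\notin M}\Lambda_j\to T_p^*X/U_M .
\]
For each $p\in X^\circ$, the two determinants are nonzero forms on disjoint sets of Grassmannians. The second has zeros, because $0<k_j<n_j$ for $j\notin M$. At the generic point of any component of $\{\det\theta'=0\}$, the map $\theta_M$ is injective. The tight set attached to that component is thus not contained in $M$, so it is $[\ell]$. Hence $\Phi_X$ is the closure of $\{\det\theta'=0\}$, and it is nonempty and irreducible.

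Suppose first that $M=\emptyset$. Then $\Phi_X$ contains every non-transverse pair over $X^\circ$. So $\cH_X\cap\Pi$ contains the dual variety of the curve $\pi_i(C_i)\subset L_i'$, where $\dim L'_i\ge2$. By Lemma~\ref{lem:curve}, this dual variety has codimension one in $\Pi$ if $\delta\ge2$, and it is nonempty of codimension two if $\delta=1$. Since $\Pi$ is a generic translate, Kleiman's theorem gives $\operatorname{codim}\cH_X\le1$ and $\operatorname{codim}\cH_X\le2$, respectively. Always $\dim\cH_X\le\dim\Phi_X<\dim\bG$. If $\delta=1$, then $\rho$ is birational, hence an isomorphism outside codimension two in $\bG$. So both inequalities are equalities.

Now let $M$ be arbitrary. For $p\in F\cap X^\circ$ we have $T_p^*F=T_p^*X/U_M$, so $\theta'$ is the map $\theta$ for $F$. For $\emptyset\ne S\subsetneq M^c$, the set $S\cup M$ is not tight, and therefore $\dim F_S=r(S\cup M)-r(M)>k(S)$. Thus the previous paragraph applies to $F$. Fix a generic $L_M\in\bG_M$. It meets $X_M$ in finitely many generic points. The fiber of $\Phi_X\to\bG_M$ over $L_M$ is the union of the $\Phi_F$, where $F$ runs over the components of the fibers above those points. So the fiber of $\cH_X\to\bG_M$ is the union of the $\cH_F$, and $\operatorname{codim}\cH_X=\operatorname{codim}\cH_F$.
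\end{proof}

We can now replace polynodality by a condition that is necessary as well as sufficient.

\begin{corollary}\label{cor:equality}
Let $\delta>0$ and $k_j\ge1$ for all $j$. Then \eqref{eq:bound} holds. It is an equality for the index $i$ if and only if $h_i(X_M)=0$ and $m_D=1$ whenever $i\in S_D$. This happens for all $i$ in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $M=\emptyset$, the variety $X$ is regular in codimension one, and $\dim\pi_S(D)\ge k(S)$ for all prime divisors $D\subset X$ and all $S\subsetneq[\ell]$;
\item[\rm(b)] $X$ is polynodal.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:sum} we have $h_i(X_M)\ge0$. The bound and the criterion now follow from \eqref{eq:h} and \eqref{eq:degree}. In case (a), Lemma~\ref{lem:chow} shows that $S_D$ is $\emptyset$ or $[\ell]$. In the latter case $Z_D=D$, so $m_D=1$.

Consider case (b). If $\emptyset\ne S\ne[\ell]$ were tight, then $\pi_S(C_j)$ would be finite for $j\notin S$. So $M=\emptyset$. Suppose that $m_D\ge2$ and $i\in S_D$. By Lemma~\ref{lem:mult} we have $W_D\subset R$, so every generic pencil is ramified at the points of $D\cap\bar C_i$. Hence $\bar C_i\to\bP^{n_i}$ is not an immersion. This map is birational onto its image by Lemma~\ref{lem:curve}. So the image has a singular branch, and it is not nodal.
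\end{proof}

\begin{example}[Conormal varieties]
Let $X$ be the conormal variety of a smooth hypersurface of degree at least two. It is smooth, and both of its projections are finite. So case (a) applies whenever $k_1,k_2\ge1$. For the Fermat cubic surface and $\alpha=(2,2)$, the data in \cite[Example~3.1]{PSS} give $u=(18,12)$. This $X$ is not polynodal, since the dual surface has cuspidal edges.
\end{example}

\section{Polytopes and Complete Intersections}\label{sec5}

Let $A_1,\ldots,A_\ell\subset\bZ^d$ be finite sets such that the differences within these sets generate $\bZ^d$. Put $P_j=\operatorname{conv}(A_j)$, and let $X$ be the associated toric variety. Its normalization is the toric variety of $P_1+\cdots+P_\ell$. The boundary divisors $D_v$ are indexed by the primitive inner facet normals $v$ of that polytope. Let $A_j^v\subseteq A_j$ be the subset on which $v$ attains its minimum $c_j(v)$.

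By Bernstein's theorem, the numbers $\delta_\beta(X)$ are mixed volumes. Likewise, $\delta_{\alpha+e_i}(D_v)$ is the mixed volume, in the lattice $v^\perp$, of the faces $\operatorname{conv}(A_j^v)$ taken with multiplicities $k-e_i$. Let $S_v$ be the set of indices $i$ for which it is positive.

\begin{corollary}\label{cor:toric}
Suppose that $\delta>0$ and $k_i\ge1$. Then
\[
h_i(X)\,=\,\delta+\sum_{j=1}^\ell k_j\,\delta_{\alpha+e_i-e_j}(X)-\sum_{v\,:\,i\in S_v}m_v\,\delta_{\alpha+e_i}(D_v),
\]
where $m_v=\min\{\langle v,a\rangle-c_j(v):j\in S_v,\ a\in A_j\setminus A_j^v\}$.
\end{corollary}

\begin{proof}
The torus lies in $X^\circ$, so only the $D_v$ contribute to \eqref{eq:h}. The ideal of $Z_{D_v}$ is generated by the coordinates indexed by $A_j\setminus A_j^v$ for $j\in S_v$, together with binomials that vanish on $X$. Hence $m_{D_v}=m_v$. The canonical divisor of $\bar X$ is $-\sum_vD_v$, and the $j$th hyperplane class has degree $\delta_{\alpha+e_i-e_j}(X)$ on $\bar C_i$. Adjunction gives
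\[
2g_{\alpha+e_i}-2\,=\,\sum_jk_j\,\delta_{\alpha+e_i-e_j}(X)-\delta-\sum_v\delta_{\alpha+e_i}(D_v).
\]
Substituting this into \eqref{eq:h} completes the proof.
\end{proof}

Lattice distances of this kind appear in \cite{CCDDS} for $d=2$ and in \cite{Est} for all $d$. The multiplicities $m_D$ extend them to arbitrary varieties.

\begin{remark}[Nash equilibria]
If a subgroup of $\prod_i\mathrm{PGL}_{n_i+1}$ acts transitively on $X$, then $X^\circ=X$ and all $m_D$ equal $1$. This covers the mixed Segre embeddings in \cite[Section 5]{PSS}. For strictly balanced games one has $M=\emptyset$. So we recover the equality in \cite{NPST} without examining the singularities of any curve.
\end{remark}

Next, let $X$ be an irreducible generic complete intersection of $c$ hypersurfaces with degree matrix $(b_{aj})$. Suppose that $\delta>0$. The adjunction computation in \cite[Theorem 4.1]{PSS} gives, for $k_i\ge1$ and with $\hat\delta_{ij}$ the Kronecker symbol,
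\begin{equation}\label{eq:ci}
2(g_{\alpha+e_i}+\delta-1)\,=\,2\delta+\sum_{j=1}^\ell\delta_{\alpha+e_i-e_j}(X)\Bigl(\sum_{a=1}^cb_{aj}-\alpha_j-1-\hat\delta_{ij}\Bigr).
\end{equation}
By Theorem~\ref{thm:main}, this is the degree of $\Br_X$. It is stated in \cite{PSS} to be the degree of $\Hu_X$. That requires an extra hypothesis: Example~\ref{ex:quadrics} includes the generic complete intersection of type $(2,0),(0,2),(1,1)$, where the two degrees are $(8,4)$ and $(4,4)$.

\begin{corollary}\label{cor:ci}
If the generic complete intersection $X$ has $M=\emptyset$, then $\Hu_X=\Br_X$, and its degree is given by \eqref{eq:ci}.
\end{corollary}

\begin{proof}
The variety $X$ is smooth, and the kernel of $d_p\pi_S$ is the kernel of the Jacobian matrix of the equations with respect to the factors outside $S$. Fix $p$ and let the equations vanishing at $p$ vary. Then this matrix ranges over all matrices with a fixed pattern of zeros. Let $\varrho$ be their generic rank. A nonzero term of a nonzero $\varrho\times\varrho$ minor gives a $\varrho$-dimensional subspace of matrices that are diagonal up to permutation. The cone of matrices of rank at most $\varrho-2$ is empty or meets this subspace in codimension two. So that cone has codimension at least two.

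For generic equations, $d_p\pi_S$ therefore has rank at least $r(S)-1$ outside codimension two in $X$. Since $M=\emptyset$, we have $r(S)-1\ge k(S)$ for $\emptyset\ne S\ne[\ell]$. So the generic point of every divisor is $\alpha$-regular, and \eqref{eq:factor} reduces to $\Br_X=\Hu_X$.
\end{proof}

\section{Degenerations and Particle Physics}\label{sec6}

The varieties in Landau analysis are often reducible. For this reason, Hollering, Mazzucchelli, Parisi and Sturmfels \cite{HMPS} call for a multigraded extension of the results on degenerations in \cite[Section~4]{Stu}. Degenerations in a single projective space, with applications to mixed discriminants, are studied by Borovik and Briand \cite{BB}. We now extend Theorem~\ref{thm:main} in this direction.

A reducible variety may have components $Y$ with $\delta(Y)=0$, so we must define $\Br_Y$ for those. Suppose that $\rho(W_Y)$ is a hypersurface. Its equation is a Chow form $\Ch_{Y_S}$, by Lemma~\ref{lem:chow}. The generic fiber of $W_{\bar Y}\to\rho(W_Y)$ is a smooth projective curve, possibly disconnected. If $e$ is its topological Euler characteristic, we set $\Br_Y=(\Ch_{Y_S})^{-e}$. If $\rho(W_Y)$ has higher codimension, we set $\Br_Y=1$. This convention follows the treatment of contracted components by Fantechi and Pandharipande \cite{FP}.

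Let $X_0$ be reduced of pure dimension $d$, with normalization $\nu:\bar X_0\to X_0$. For an irreducible $Z\subset X_0$ of dimension $d-1$, let $\epsilon_Z$ be the length of $\mathcal Q=\nu_*\cO_{\bar X_0}/\cO_{X_0}$ at the generic point of $Z$.

\begin{theorem}\label{thm:limit}
Let $X_t\subset\bP$ be a flat family over a smooth pointed curve. Suppose that $X_t$ is normal and irreducible of dimension $d$, with $\delta>0$, for $t\ne0$. If $X_0$ is reduced, then
\begin{equation}\label{eq:limit}
\lim_{t\to0}\Br_{X_t}\,=\,\prod_Y\Br_Y\cdot\prod_Z(\Ch_Z)^{2\epsilon_Z},
\end{equation}
where $Y$ runs over the irreducible components of $X_0$. In particular, the limit depends only on $X_0$.
\end{theorem}

\begin{example}[Plane curves]
Let $X_0=\{x\,f(x,y)=0\}\subset\bP^1\times\bP^1$ and $\alpha=(0,1)$, where $f$ is generic of degree $\delta$ in $y$ and of positive degree in $x$. The line $x=0$ contributes $x^{-2}$, and each of the $\delta$ nodes contributes $x^2$. So \eqref{eq:limit} is the identity $\operatorname{discr}_y(xf)=x^{2\delta-2}\operatorname{discr}_y(f)$.

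Reducedness cannot be dropped. For the conics $x^2+tq=0$ in $\bP^2$, the limit is the Chow form of the two points $x=q=0$. It depends on $q$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
After discarding finitely many $t\ne0$, the forms $\Br_{X_t}$ vary algebraically in one projective space, so the limit exists. Two divisors on $\bG$ agree if they agree on a generic pencil in each direction. Fix such a pencil $\mathfrak l$, inside $L'\in\bG_{\alpha+e_i}$. We take it generic with respect to both sides of \eqref{eq:limit}, to $X_0$, and to all but finitely many $X_t$.

The equations of $L'$ form a regular sequence on $\cO_{X_0}$, on $\nu_*\cO_{\bar X_0}$ and on $\mathcal Q$. So the curves $C_t=X_t\cap L'$ form a flat family near $t=0$, and we have an exact sequence
\[
0\to\cO_{C_0}\to\nu_*\cO_{\bar C_0}\to\mathcal Q|_{L'}\to0,
\]
where $\bar C_0=\nu^{-1}(L')$. As in Lemma~\ref{lem:pencil}, the curves $\bar C_0$ and $C_t$ for small $t\ne0$ are smooth. Thus $C_0$ is reduced with normalization $\bar C_0$. Near a generic point of $Z$, the sheaf $\mathcal Q$ has a filtration with $\epsilon_Z$ quotients $\cO_Z$. Since $L'$ meets $Z$ transversally in generic points, $C_0$ has delta invariant $\epsilon_p=\epsilon_Z$ at each $p\in Z\cap L'$ with $\epsilon_Z>0$. It is smooth elsewhere.

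The pencil defines a family of maps $f_t:C_t\to\mathfrak l$. Let $\bar f_0=f_0\circ\nu$. Fix $y\in\mathfrak l$ and a small closed disc $\Delta$ around it, and write $e$ for the topological Euler characteristic. By Lemma~\ref{lem:pencil} and Riemann--Hurwitz, the left side of \eqref{eq:limit} vanishes at $y$ to order $\delta-e(f_t^{-1}\Delta)$, for small $t\ne0$.

We use the following theorem of Buchweitz and Greuel \cite{BG}. In any smoothing of a reduced curve singularity with $b_p$ branches and delta invariant $\epsilon_p$, the Milnor fiber has Euler characteristic $b_p-2\epsilon_p$. The surface $f_t^{-1}\Delta$ arises from $\bar f_0^{-1}\Delta$ by replacing, for each singular point $p$ over $y$, the $b_p$ discs above $p$ with the Milnor fiber. So the order of vanishing equals
\[
\delta-e(\bar f_0^{-1}\Delta)\,+\,2\sum_{f_0(p)=y}\epsilon_p .
\]
The last term is the order of $\prod_Z(\Ch_Z)^{2\epsilon_Z}$ at $y$. The other two terms split over the components $Y$, because $\delta=\sum_Y\delta(Y)$. If $\delta(Y)>0$, the contribution of $Y$ is the order of $\Br_Y$ at $y$, by Lemma~\ref{lem:pencil}. If $\delta(Y)=0$, the part of $\bar C_0$ in $\bar Y$ consists of the fibers of $W_{\bar Y}\to\rho(W_Y)$ over the transverse intersection $\mathfrak l\cap\rho(W_Y)$. Its contribution is the order of $\Br_Y$ by definition.
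\end{proof}

For a graph $G$ on $[\ell]$, let $V_G\subset\bG(1,3)^\ell\subset(\bP^5)^\ell$ be the variety of $\ell$ lines in $\bP^3$ that meet as prescribed by the edges of $G$. As in \cite[Section 6]{PSS}, assume that $V_G$ is the complete intersection of the $\ell$ Pl\"ucker quadrics and one bilinear form per edge. In particular, this intersection is reduced. It is conjectured there that the degree formula for the generic complete intersection $U_G$ of the same type is exact for $V_G$, once extraneous factors are included. We can now name those factors.

\begin{corollary}\label{cor:LS}
Suppose that some component of $V_G$ has positive degree $\delta_\alpha$. Then the right side of \eqref{eq:limit} for $X_0=V_G$ is a polynomial whose degree is given by \eqref{eq:ci} for $U_G$. It is the product of the Hurwitz forms of the components of $V_G$ with powers of Hurwitz forms of their tight projections and powers of Chow forms. All exponents are given by \eqref{eq:factor} and \eqref{eq:limit}.
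\end{corollary}

\begin{proof}
Perturb the equations of $V_G$ in a generic direction. This gives a family that is flat near $t=0$ and has smooth generic fiber. Every component of $V_G$ is stable under $\mathrm{PGL}_4$, so it contains the unique point of $\bG(1,3)^\ell$ fixed by a Borel subgroup. Thus $V_G$ is connected and reduced. By semicontinuity of $h^0(\cO)$, the generic fiber is connected, hence irreducible. Now apply Theorems~\ref{thm:limit} and~\ref{thm:main}.
\end{proof}

\begin{example}[Triangle]
Let $G=\{12,13,23\}$ and $\alpha=(2,2,2)$; compare \cite{HMPS}. Here $\delta=16$, and \eqref{eq:ci} gives $(48,48,48)$. The two components of $V_G$ consist of concurrent and of coplanar triples of lines, and duality exchanges them. For the first component, a generic $L$ confines the common point of the lines to three quadrics. So $\delta(Y)=8$, and $C_i$ is birational to an elliptic quartic. Each $\Br_Y$ therefore has degree $(16,16,16)$. The remaining factor in \eqref{eq:limit} is the square of a form of degree $(8,8,8)$, which comes from the singular locus of $V_G$.
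\end{example}

\begin{thebibliography}{99}
\small

\bibitem{BB} V.~Borovik and C.~Briand: \emph{Degenerating discriminants}, arXiv:2607.17966.

\bibitem{BG} R.-O.~Buchweitz and G.-M.~Greuel: \emph{The Milnor number and deformations of complex curve singularities}, Invent. Math. {\bf 58} (1980) 241--281.

\bibitem{CCLMZ} F.~Castillo, Y.~Cid-Ruiz, B.~Li, J.~Monta\~no and N.~Zhang: \emph{When are multidegrees positive?}, Adv. Math. {\bf 374} (2020) 107382.

\bibitem{CCDDS} E.~Cattani, M.~A.~Cueto, A.~Dickenstein, S.~Di Rocco and B.~Sturmfels: \emph{Mixed discriminants}, Math. Z. {\bf 274} (2013) 761--778.

\bibitem{DET} M.~L.~Do\u{g}an, A.~A.~Erg\"ur and E.~Tsigaridas: \emph{On the complexity of Chow and Hurwitz forms}, arXiv:2202.11582.

\bibitem{Est} A.~Esterov: \emph{Galois theory for general systems of polynomial equations}, Compos. Math. {\bf 155} (2019) 229--245.

\bibitem{FP} B.~Fantechi and R.~Pandharipande: \emph{Stable maps and branch divisors}, Compos. Math. {\bf 130} (2002) 345--364.

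\bibitem{GKZ} I.~M.~Gel'fand, M.~M.~Kapranov and A.~V.~Zelevinsky: \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, Boston, 1994.

\bibitem{HMPS} B.~Hollering, E.~Mazzucchelli, M.~Parisi and B.~Sturmfels: \emph{Landau analysis in the Grassmannian}, arXiv:2603.25454.

\bibitem{Kle} S.~L.~Kleiman: \emph{The transversality of a general translate}, Compos. Math. {\bf 28} (1974) 287--297.

\bibitem{NPST} E.~Neuhaus, I.~Portakal, L.~Sodomaco and K.~Tung: \emph{Nashtopes and their A-discriminants}, arXiv:2610.29889.

\bibitem{OT} B.~Osserman and M.~Trager: \emph{Multigraded Cayley--Chow forms}, Adv. Math. {\bf 348} (2019) 583--606.

\bibitem{Pok} V.~Pokidkin: \emph{Components of discriminants for systems of equations and irreducibility of determinants}, arXiv:2501.15832.

\bibitem{PSS} E.~Pratt, L.~Sodomaco and B.~Sturmfels: \emph{Multigraded Hurwitz forms}, arXiv:2602.19563.

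\bibitem{Rado} R.~Rado: \emph{A theorem on independence relations}, Quart. J. Math. {\bf 13} (1942) 83--89.

\bibitem{Stu} B.~Sturmfels: \emph{The Hurwitz form of a projective variety}, J. Symbolic Comput. {\bf 79} (2017) 186--196.

\end{thebibliography}

\end{document}
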